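\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dual}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ima}{Rg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spc}{sp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
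\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence from a single frequency]{Convergence of positive and eventually positive semigroups from a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tauberian theorems for bounded $C_0$-semigroups, such as the ABLV theorem, need information about the generator along the entire imaginary axis. We show that for positive semigroups on Banach lattices one point of the axis is enough. Suppose that the spectrum misses a single imaginary number. Then the semigroup is strongly stable as soon as its generator has dense range. If the lattice is reflexive and the fixed space is finite-dimensional, every orbit is asymptotic to a finite sum of periodic orbits. For irreducible semigroups with an equilibrium the condition can also be localized in space: it suffices to solve the stationary equation at one frequency, for right-hand sides from one non-zero ideal.

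These results hold even for individually eventually positive semigroups, whose peripheral spectrum need not be cyclic. Along the way we answer a question of Arora and Gl\"uck on the strong convergence of such semigroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Positivity and Tauberian theorems}

By the theorem of Arendt, Batty, Lyubich and V\~u \cite{AB88,LV88}, a bounded $C_0$-semigroup with generator $A$ tends strongly to $0$ if $\sigma(A)\cap i\bbR$ is countable and contains no eigenvalue of $A'$. Countability together with an ergodicity assumption gives asymptotic almost periodicity \cite[Section~5.5]{ABHN}. These hypotheses concern the whole imaginary axis, and so does the recent spectral characterization of strong stability in \cite{CNV}.

For positive semigroups, Perron--Frobenius theory helps to check them. If the semigroup is bounded, then $\sigma(A)\cap i\bbR$ is \emph{cyclic}, i.e., a union of subgroups of $i\bbR$ \cite[Theorem~C-III-2.10]{Nagel}. The growth assumptions in results of this type were recently removed, by Dobrick \cite{Dobrick} for operators and in \cite{Boundary} for semigroups. Cyclicity yields countability if the semigroup is, say, eventually norm continuous. Countability also holds if the semigroup is irreducible and $0$ is a pole of the resolvent, by the semigroup version \cite[Theorem~C-III-3.12]{Nagel} of the Niiro--Sawashima theorem \cite{NS}.

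Without such regularity this approach stops. Gl\"uck \cite[Remark~3.3]{GlueckNote} pointed out that, if $\sigma(A)\cap i\bbR$ were a group for irreducible semigroups, then one imaginary number in the resolvent set would be enough to determine their long-time behaviour. He ruled this argument out by constructing an irreducible stochastic semigroup with
\[
	\sigma(A)\cap i\bbR=\{0\}\cup\{i\beta:\modulus{\beta}\ge 1\}.
\]
We show that the desired conclusion is nevertheless true, and that it holds far beyond the irreducible and the positive case.

\subsection*{Eventual positivity}

The theory of semigroups whose orbits become positive only for large times was initiated in \cite{DGKa,DGKb}. Arora and Gl\"uck \cite{AG} extended several convergence theorems to this class. In particular, they proved that a bounded, mean ergodic and \emph{uniformly} eventually positive semigroup converges strongly if it is norm continuous at infinity. They asked whether \emph{individual} eventual positivity suffices \cite[Theorem~3.1 and Remark~3.4]{AG}. Arora \cite{Arora} later proved cyclicity for bounded uniformly eventually positive semigroups. In the individual case cyclicity fails (Example~\ref{ex:noncyclic}), so the question cannot be settled in this way.

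\subsection*{Contributions of this article}

Consider a bounded semigroup on an arbitrary complex Banach lattice, and assume that it is individually eventually positive. In fact, it suffices that the orbits of positive vectors approach the positive cone. We prove the following.

\begin{enumerate}[(i)]
	\item If $\sigma(A)$ contains no non-trivial subgroup of $i\bbR$, then mean ergodicity implies strong convergence (Theorem~\ref{thm:subgroups}). This answers the question of Arora and Gl\"uck.

	\item \emph{One frequency suffices} (Theorem~\ref{thm:one-frequency}). If $\ker A'$ is finite-dimensional, then countability in the ABLV theorem can be replaced with $i\bbR\not\subseteq\sigma(A)$. In the almost periodic version of that theorem, the orbits are even asymptotic to sums of $\dim\ker A'$ periodic orbits.

	\item \emph{One frequency and one ideal suffice} (Theorem~\ref{thm:local}). Let the Ces\`aro means converge to an irreducible rank-one projection $P$. Suppose that, for a single $\beta\in\bbR$, the equation
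	\[
		(i\beta-A)v=y-Py
	\]
	is solvable for all $y$ in some non-zero ideal. Then the semigroup converges strongly unless $A'$ has a non-zero imaginary eigenvalue; if the norm is order continuous, it is always asymptotically periodic. Here $\sigma(A)$ may contain all of $i\bbR$.
\end{enumerate}

The main results are (ii) and (iii). To our knowledge they are new also for positive semigroups on $L^p$. Section~\ref{sec:pole} adds a convergence theorem in which boundedness is not assumed.

Our method is to study the bounded complete trajectories of the dual semigroup rather than the spectrum of $A$. We show that they form a Banach lattice on which time acts by lattice isometries. Several earlier ideas enter here. The link between stability and complete trajectories goes back to Derriennic \cite{Derriennic} and V\~u \cite{Vu}. For Markov processes these trajectories describe the tail $\sigma$-field. For a positive contraction on $L^p$, related isometric models were constructed by Akcoglu and Boivin \cite{AkBo}, and Akcoglu and Baxter \cite{AkBa} found an alternative between ``asymptotic circles'' and ``asymptotic lines''; this is the closest predecessor of Theorem~\ref{thm:lower} that we know. Recovering positivity on the range of a projection or on a dual fixed space is a device from \cite{Glueck17,AG,Arora}. Keicher and Nagel \cite{KN} showed that irreducible semigroups approach rotation groups, almost weakly in general and strongly if the orbits are assumed to be relatively compact. In our results compactness is part of the conclusion.

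\subsection*{Some terminology}

Throughout, $E$ is a complex Banach lattice with positive cone $E_+$; we refer to \cite{Schaefer} for Banach lattices and to \cite{EN} for semigroups. Ideals are not assumed to be closed.

A $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $E$ is \emph{individually eventually positive} if the orbit of each $f\in E_+$ stays in $E_+$ from some time on, which may depend on $f$. We call it \emph{asymptotically positive} if
\[
	M:=\sup_{t\ge0}\norm{e^{tA}}<\infty
	\qquad\text{and}\qquad
	\dist(e^{tA}f,E_+)\to0\quad\text{for each }f\in E_+ .
\]
This is the individual notion from \cite{DGKb}, except that we do not rescale. It includes all bounded semigroups that are positive or individually eventually positive.

The semigroup is \emph{mean ergodic} if the means $C_r:=\frac1r\int_0^re^{sA}\dx s$ converge strongly as $r\to\infty$. For bounded semigroups this is equivalent to $E=\ker A\oplus\overline{\Ima A}$. It is \emph{totally ergodic} if $(e^{t(A-i\beta)})_{t\ge0}$ is mean ergodic for each $\beta\in\bbR$. It is \emph{strongly stable} if it tends strongly to $0$, and \emph{periodic} if $e^{\tau A}=I$ for some $\tau>0$. It is \emph{asymptotically periodic} if it is the direct sum of a strongly stable and a periodic semigroup; this includes strong convergence.

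For a finite complex measure $\mu$ on $\bbR$ we put $\widehat\mu(\beta):=\int e^{i\beta s}\dx\mu(s)$, and we regard functions in $L^1(\bbR)$ as measures. If $\mu$ is supported in $[0,\infty)$, we write $T_\mu f:=\int e^{sA}f\dx\mu(s)$.

\section{Strong convergence I: subgroups of the spectrum}
\label{sec:subgroups}

Our results use less than the absence of spectrum at a given point, namely the following property.

\begin{definition}
	A frequency $\beta\in\bbR$ is \emph{damped} by a bounded semigroup $(e^{tA})_{t\ge0}$ if there is $k\in L^1(\bbR)$ with $\widehat k(\beta)\neq0$ such that $\int_0^\infty k(s-t)e^{sA}f\dx s\to0$ as $t\to\infty$, for every $f\in E$.
\end{definition}

If $i\beta\notin\sigma(A)$, then $\beta$ is damped. More generally, all points of an open interval $I$ are damped if the resolvent $\Res(\,\cdot\,,A)f$ extends continuously from the open right half-plane to $iI$ for a dense set of vectors $f$. This is Ingham's classical argument: for $\alpha>0$ and compactly supported $\widehat k$ we have
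\begin{equation}
	\label{eq:ingham}
	\int_0^\infty k(s-t)e^{-\alpha s}e^{sA}f\dx s
	=\frac1{2\pi}\int_\bbR\widehat k(\gamma)e^{i\gamma t}\,\Res(\alpha+i\gamma,A)f\dx\gamma .
\end{equation}
One takes $\widehat k\in C_c^\infty(I)$, lets $\alpha\downarrow0$ and applies the Riemann--Lebesgue lemma.

\begin{theorem}[Strong convergence I]
	\label{thm:subgroups}
	Let $(e^{tA})_{t\ge0}$ be asymptotically positive and let $N$ be the set of frequencies that are not damped, so that $iN\subseteq\sigma(A)$. Assume one of the following:
	\begin{enumerate}[\upshape(a)]
		\item $N$ contains no group $\gamma\bbZ$ with $\gamma>0$.
		\item $N$ contains at most countably many such groups, and $A'$ has no eigenvalue in $i\bbR\setminus\{0\}$.
	\end{enumerate}
	Then the semigroup converges strongly if and only if it is mean ergodic.
\end{theorem}

A semigroup with growth bound $0$ is \emph{norm continuous at infinity} if $\limsup_{s\to0}\norm{e^{(t+s)A}-e^{tA}}\to0$ as $t\to\infty$; for other finite growth bounds one rescales. For such a semigroup the growth bound equals the spectral bound $s(A)$, and $\sigma(A)\cap(s(A)+i\bbR)$ is bounded \cite[Corollary~1.4 and Theorem~1.9]{MM}. Hence case~(a) answers the question in \cite[Remark~3.4]{AG}:

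\begin{corollary}
	\label{cor:question}
	Let $(e^{tA})_{t\ge0}$ be bounded, individually eventually positive and norm continuous at infinity. Then it converges strongly if and only if it is mean ergodic. In particular, it converges strongly if $E$ is reflexive.
\end{corollary}

The set $\sigma(A)\cap i\bbR$ need not be trivial in this situation:

\begin{example}
	\label{ex:noncyclic}
	Let $E=c$ be the space of convergent sequences, and let $\varphi$ be a strictly positive functional with $\dual{\varphi}{\one}=1$. Then $\Phi y:=y-\dual{\varphi}{y}\one$ is a real isomorphism from $c_0$ onto $\ker\varphi$. Let $B$ be the block diagonal operator on $c_0$ with blocks $\left(\begin{smallmatrix}-1/n&1\\-1&-1/n\end{smallmatrix}\right)$, $n\in\bbN$. Set $A\one:=0$ and $A:=\Phi B\Phi^{-1}$ on $\ker\varphi$. The operator $A$ is real and bounded, and $e^{tA}f\to\dual{\varphi}{f}\one$ in the supremum norm for each $f$. So the semigroup is individually eventually positive, although $\sigma(A)\cap i\bbR=\{0,i,-i\}$.
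\end{example}

We therefore work with a smaller spectrum. A \emph{trajectory} is a bounded function $z:\bbR\to E'$ such that
\[
	z(t+s)=(e^{sA})'z(t)\qquad(t\in\bbR,\ s\ge0).
\]
Every trajectory is weak$^*$ continuous. Let $Z$ be the space of trajectories that are uniformly continuous in norm, endowed with the supremum norm $\norm{\,\cdot\,}_\infty$ and the pointwise order. The shifts $(U(s)z)(t):=z(t+s)$ form an isometric $C_0$-group on $Z$. We call its spectrum
\[
	\Sigma:=\Sigma(Z)\subseteq\bbR
\]
the \emph{asymptotic spectrum} of the semigroup. The appendix recalls the definitions of this set, of the operators $U_\mu=\int U(s)\dx\mu(s)$ and of the spectrum $\spc(z)$ of a vector. By a \emph{lattice group} we mean a $C_0$-group of lattice isometries on a complex Banach lattice.

\begin{proposition}[The lattice of trajectories]
	\label{prop:lattice}
	Let $(e^{tA})_{t\ge0}$ be asymptotically positive.
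	\begin{enumerate}[\upshape(a)]
		\item With an equivalent norm, $Z$ is a complex Banach lattice and $U$ is a lattice group. In particular, $\Sigma$ is a union of subgroups of $\bbR$.
		\item For every $f\in E$,
		\[
			\limsup_{t\to\infty}\norm{e^{tA}f}\le M^2\sup\{\modulus{\dual{z(0)}{f}}: z\in Z,\ \norm{z}_\infty\le1\}.
		\]
		\item The eigenvectors of $U$ with frequency $\beta$ are the functions $t\mapsto e^{i\beta t}\psi$ with $0\neq\psi\in\ker(i\beta-A')$.
		\item No damped frequency belongs to $\Sigma$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	(a) Let $\calU$ be an ultrafilter on $[0,\infty)$ that contains all half-lines $[r,\infty)$. For $g$ in the Banach lattice $\ell^\infty(\bbR;E')$ define
	\[
		(Qg)(t):=\text{weak}^*\text{-}\lim_{r\to\calU}\,(e^{(t+r)A})'g(-r).
	\]
	Then $Qg$ is a trajectory, $\norm{Q}\le M$, and $Q$ fixes all trajectories. If $g\ge0$ and $f\ge0$, the distance of $\dual{g(-r)}{e^{(t+r)A}f}$ to $[0,\infty)$ tends to $0$ as $r\to\infty$. So $Q$ is a positive projection.

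	By \cite[Proposition~III.11.5]{Schaefer}, its range is a Banach lattice for the induced order. The modulus of a trajectory $z$ in this lattice is
	\begin{equation}
		\label{eq:modulus}
		\modulus{z}=Q\big(t\mapsto\modulus{z(t)}\big),\qquad\text{and}\qquad\modulus{z}(t)\ge\modulus{z(t)}\quad(t\in\bbR).
	\end{equation}
	Indeed, $Q\modulus{z(\cdot)}$ dominates $Q\re(e^{i\theta}z)=\re(e^{i\theta}z)$ for all $\theta$. Any trajectory $w$ with this property satisfies $w\ge\modulus{z(\cdot)}$, and hence $w=Qw\ge Q\modulus{z(\cdot)}$. The lattice norm $\norm{\modulus{z}}_\infty$ lies between $\norm{z}_\infty$ and $M\norm{z}_\infty$.

	The shifts are order isomorphisms of $\Ima Q$ that preserve $\norm{\,\cdot\,}_\infty$, so they are lattice isometries. Their space of strong continuity is $Z$, which is therefore a closed sublattice. The last assertion follows from Proposition~\ref{prop:derndinger}.

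	(b) Choose $g$ with $\norm{g}_\infty\le1$ and $\dual{g(-r)}{e^{rA}f}=\norm{e^{rA}f}$ for $r\ge0$. Then
	\[
		\dual{(Qg)(0)}{f}\ge\inf_{r\ge0}\norm{e^{rA}f}\ge M^{-1}\limsup_{t\to\infty}\norm{e^{tA}f}.
	\]
	The weak$^*$ integrals $z_h(t):=\frac1h\int_0^h(Qg)(t+s)\dx s$ define Lipschitz trajectories with $\norm{z_h}_\infty\le M$, and $z_h(0)\to(Qg)(0)$ weak$^*$ as $h\downarrow0$.

	(c) This is immediate from the definitions.

	(d) Let $k$ be as in the definition of a damped frequency. For $z\in Z$ and $f\in E$,
	\[
		\dual{z(-t)}{\int_0^\infty k(s-t)e^{sA}f\dx s}=\int_{-t}^\infty k(s)\dual{z(s)}{f}\dx s .
	\]
	Letting $t\to\infty$ gives $(U_kz)(0)=0$. As $Z$ is shift invariant, $U_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
	The closed set $\Sigma$ is a union of groups contained in $N$. In case~(a) this gives $\Sigma\subseteq\{0\}$. In case~(b), $\Sigma$ is countable. If $\Sigma\setminus\{0\}$ were non-empty, it would have an isolated point $\beta$ by Baire's theorem, and $i\beta$ would be an eigenvalue of $A'$ by Propositions~\ref{prop:arveson}(c) and~\ref{prop:lattice}(c). So again $\Sigma\subseteq\{0\}$.

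	Thus every $z\in Z$ is constant, with value in $\ker A'$. By Proposition~\ref{prop:lattice}(b), $e^{tA}f\to0$ for all $f\in\overline{\Ima A}$. Hence mean ergodicity implies strong convergence. The converse is clear.
\end{proof}

\section{Strong convergence II: a single frequency}
\label{sec:one-frequency}

We now assume only that one frequency is damped. The set $\sigma(A)\cap i\bbR$ may then contain uncountably many groups, as it does in Gl\"uck's example.

\begin{theorem}[ABLV theorem with a single frequency]
	\label{thm:one-frequency}
	Let $(e^{tA})_{t\ge0}$ be asymptotically positive. Assume that $i\bbR\not\subseteq\sigma(A)$, or that some frequency is damped, or merely that $\Sigma\neq\bbR$. Put $d:=\dim\ker A'$.
	\begin{enumerate}[\upshape(a)]
		\item We have $e^{tA}f\to0$ for every positive $f\in\overline{\Ima A}$. In particular, the semigroup is strongly stable if and only if $d=0$.
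		\item Let $d<\infty$. The semigroup converges strongly if and only if it is mean ergodic and $A'$ has no eigenvalue in $i\bbR\setminus\{0\}$.
		\item Let $d<\infty$ and let the semigroup be totally ergodic; if $E$ has order continuous norm, mean ergodicity is enough. Then
		\[
			E=E_0\oplus E_1\oplus\dots\oplus E_d
		\]
		for closed invariant subspaces such that the semigroup is strongly stable on $E_0$ and periodic on each of $E_1,\dots,E_d$.
	\end{enumerate}
\end{theorem}

The existence of a damped frequency is necessary for strong convergence, and also for the decomposition in~(c): take any non-zero $k$ whose Fourier transform vanishes at the frequencies of the periodic parts.

For a bounded, positive, irreducible and mean ergodic semigroup one has $d=\dim\ker A\le1$ by \cite[Proposition~C-III-3.5]{Nagel}. So we obtain the conclusion discussed in \cite[Remark~3.3]{GlueckNote}.

\begin{corollary}
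	Let $E$ have order continuous norm, and let $(e^{tA})_{t\ge0}$ be bounded, positive, irreducible and mean ergodic. If one imaginary number lies in the resolvent set of $A$, then the semigroup is asymptotically periodic. It converges strongly unless $A$ has a non-zero imaginary eigenvalue.
\end{corollary}

The theorem rests on a structure result for lattice groups. Its first step, domination by a Fej\'er kernel, is borrowed from the proof of the Wiener--Ikehara theorem. For each $\delta>0$ there are $c>0$ and a continuous function $\kappa$ with
\begin{equation}
	\label{eq:kappa}
	\kappa(s)\ge\frac{c}{1+s^2},\qquad\int_\bbR\kappa(s)\dx s=1,\qquad\supp\widehat\kappa\subseteq(-\delta,\delta).
\end{equation}
For instance, take a multiple of $h(s)+h(s-\frac{\pi}{2a})$, where $h(s)=\sin^2(as)/s^2$ and $0<2a<\delta$.

\begin{lemma}
	\label{lem:structure}
	Let $U$ be a lattice group on $W$ with $\Sigma(W)\neq\bbR$.
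	\begin{enumerate}[\upshape(a)]
		\item Every $w\in W$ with compact spectrum satisfies $\modulus{w}\le e$ for some fixed vector $e$. In particular, the fixed vectors generate a dense ideal.
		\item Let the fixed space have dimension $d<\infty$. Then $W$ is the direct sum of $d$ closed invariant subspaces on each of which $U$ is periodic. The set $\Sigma(W)$ is a union of $d$ groups $\gamma_j\bbZ$ with $\gamma_j\ge0$. Each of its points is the frequency of an eigenvector, and the eigenvectors span a dense subspace.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) The set $\Sigma(W)$ misses an open interval, say of length $\delta$. Being a union of groups, it meets $(-\delta,\delta)$ at most in $0$. Choose $\kappa$ as in~\eqref{eq:kappa}. By Proposition~\ref{prop:arveson}, $U_\kappa$ maps $W$ into the fixed space. If $\spc(w)$ is compact, then $w=U_kw$ for a Schwartz function $k$. Since $\modulus{k}\le C\kappa$ for some $C$, we get $\modulus{w}\le CU_\kappa\modulus{w}$.

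	(b) If $d=0$, then $W=\{0\}$ by~(a). Otherwise, let $e$ be the sum of the moduli of a basis of the fixed space; it is again fixed. By Kakutani's theorem, the principal ideal $W_e$ with its gauge norm is a commutative $C^*$-algebra with unit $e$. The operators $U(s)$ act on it as unital lattice isomorphisms, hence as $*$-automorphisms. Let $\calA\subseteq W_e$ be the unital $C^*$-subalgebra of elements whose orbits are continuous in the gauge norm. Then $\calA=C(K)$ for a compact space $K$, and $U(s)w=w\circ\theta_s$ for a continuous flow $(\theta_s)$ on $K$.

	The algebra $\calA$ is dense in $W$. Indeed, if $\spc(w)$ is compact, then $w=U_kw$ and $\modulus{w}\le Ce$ by~(a), so
	\[
		\modulus{U(s)w-w}\le C\norm{k(\,\cdot-s)-k}_{L^1}\,e .
	\]

	For $\omega\in K$ let $m_\omega$ be the image of $\kappa(s)\dx s$ under the map $s\mapsto\theta_s\omega$. This is a Radon probability measure, and $\int w\dx m_\omega=(U_\kappa w)(\omega)$ for $w\in\calA$. Since $U_\kappa U(s)=U_\kappa$, it is invariant under the flow. If $s\mapsto\theta_s\omega$ were injective, the arcs $\{\theta_s\omega:2n\le s\le2n+1\}$, $n\in\bbZ$, would be disjoint and would have the same positive measure. This is impossible. So every orbit is a point or a circle, and in particular compact.

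	Given finitely many distinct orbits, Urysohn's lemma provides a function $w\in\calA$ that equals $1$ on a prescribed one and $0$ on the others. The fixed vector $U_\kappa w$ takes the same values there. So there are at most $d$ orbits. There are exactly $d$, because all fixed vectors belong to $\calA$ and are constant on orbits.

	Multiplication with the indicator functions of the orbits gives $d$ complementary projections on $\calA$. They commute with $U$ and do not increase moduli, so they extend to $W$, and $U$ is periodic on each range. The characters of the orbits, extended by $0$, are eigenvectors that span a dense subspace of $\calA$ and hence of $W$. Their frequencies form a closed set $\bigcup_{j=1}^d\gamma_j\bbZ$. This set equals $\Sigma(W)$, since $U_k=0$ if and only if $\widehat k$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one-frequency}]
	By Proposition~\ref{prop:lattice}, we have $\Sigma\ne\bbR$, and Lemma~\ref{lem:structure} applies to $Z$. The fixed space of $U$ is $\ker A'$.

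	(a) Let $z\in Z$ have compact spectrum. Then $\modulus{z(0)}\le e$ for some $e\in\ker A'$. For positive $f\in\overline{\Ima A}$ this gives $\modulus{\dual{z(0)}{f}}\le\dual{e}{f}=0$. Such $z$ are dense, so $e^{tA}f\to0$ by Proposition~\ref{prop:lattice}(b). If $d=0$, this applies to all of $E_+$, which spans $E$. Conversely, strong stability clearly implies $d=0$.

	(b) The conditions are clearly necessary. By Lemma~\ref{lem:structure}(b), $i\Sigma$ consists of eigenvalues of $A'$. So the conditions imply $\Sigma\subseteq\{0\}$, and we conclude as in the proof of Theorem~\ref{thm:subgroups}.

	(c) \emph{Step 1: total ergodicity.} Let the norm be order continuous and let $C_r\to P$ strongly. We show that the semigroup is totally ergodic; for positive semigroups this is due to Arendt and Batty \cite{AB92}. For $f\ge0$ put $g(s):=(\re e^{sA}f)^+$. Then $e^{sA}f-g(s)\to0$, and for $\beta\in\bbR$ we have
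	\[
		\modulus{\frac1r\int_0^re^{-i\beta s}g(s)\dx s}\le\frac1r\int_0^rg(s)\dx s\to Pf .
	\]
	So the means $\frac1r\int_0^re^{-i\beta s}e^{sA}f\dx s$ approach the weakly compact set $\{h:\modulus{h}\le Pf\}$. They have a weak cluster point, and the mean ergodic theorem \cite[Theorem~V.4.5]{EN} applies.

	\emph{Step 2: the orbits are relatively compact.} Let $P_\beta$ be the mean ergodic projection of $(e^{t(A-i\beta)})_{t\ge0}$, and let $(k_n)$ be the Fej\'er approximate identity. For $f\in E$ define the finite sum $f_n:=\sum_{\beta\in\Sigma}\widehat{k_n}(\beta)P_\beta f$. The identity
	\[
		\dual{z(0)}{f_n}=\dual{(U_{k_n}z)(0)}{f}
	\]
	holds if $z$ is an eigenvector of $U$. By Lemma~\ref{lem:structure}(b) it holds for all $z\in Z$. Moreover, $\modulus{\dual{z(s)-z(0)}{f}}\le\norm{z}_\infty\norm{e^{\modulus{s}A}f-f}$. Hence Proposition~\ref{prop:lattice}(b) gives
	\[
		\limsup_{t\to\infty}\norm{e^{tA}(f-f_n)}\le M^2\int_\bbR k_n(s)\norm{e^{\modulus{s}A}f-f}\dx s ,
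	\]
	and the right-hand side tends to $0$ as $n\to\infty$. Each $f_n$ has a relatively compact orbit, so the orbit of $f$ is totally bounded.

	\emph{Step 3: the decomposition.} By the Jacobs--de Leeuw--Glicksberg theorem \cite[Theorem~V.2.14]{EN}, $E=E_0\oplus W$. Here the semigroup is strongly stable on $E_0$, and $W$ is the closed span of the eigenvectors for imaginary eigenvalues. On $W$ the semigroup extends to a bounded group. We now argue as in the proof of \cite[Theorem~2.1]{AG}. The projection onto $W$ is a cluster point of $e^{tA}$ as $t\to\infty$, and the group operators are restrictions of such cluster points. All of them are therefore positive. So $W$ is a Banach lattice under an equivalent norm. Taking the supremum of this norm along the orbits turns the group into a lattice group.

	Every imaginary eigenvalue $i\beta$ of $A$ is an eigenvalue of $A'$, since $P_\beta'\neq0$. Hence $\Sigma(W)\subseteq\Sigma\neq\bbR$. The fixed space $\ker A$ has dimension $d$ by mean ergodicity. Lemma~\ref{lem:structure}(b), now applied to $W$, yields $E_1,\dots,E_d$.
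\end{proof}

The conditions on $\sigma(A)\cap i\bbR$ in Theorems~\ref{thm:subgroups} and~\ref{thm:one-frequency} are optimal, already for positive unitary groups on $L^2$.

\begin{remarks}
	(a) The translation group on $L^2(\bbR)$ has spectrum $i\bbR$ and $d=0$, and it is not stable. A rotation group on the circle has spectrum $i\gamma\bbZ$ and is mean ergodic, and it does not converge.

	(b) Let a closed set $S\subseteq\bbR$ contain uncountably many groups $\gamma\bbZ$. The set $\{\gamma>0:\gamma\bbZ\subseteq S\}$ is closed in $(0,\infty)$, so it carries an atomless probability measure $\nu$ with compact support $\Gamma$. The flow $(\gamma,x)\mapsto(\gamma,x+\gamma t)$ on $\Gamma\times\bbR/2\pi\bbZ$ induces a positive unitary group. It is the direct sum over $n\in\bbZ$ of the multiplications with $e^{in\gamma t}$ on $L^2(\nu)$. Its generator has spectrum in $iS$ and no non-zero eigenvalue, but the group does not converge. So Theorem~\ref{thm:subgroups}(b) cannot be extended to any further closed set. The spectrum also misses a punctured neighbourhood of $0$, so the assumption $d<\infty$ is needed in Theorem~\ref{thm:one-frequency}(b).
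\end{remarks}

\section{A local Niiro--Sawashima theorem}
\label{sec:local}

We call a semigroup \emph{irreducible in the mean} if it is mean ergodic with projection
\[
	Pf=\dual{\varphi}{f}u ,
\]
where $u$ is a quasi-interior point of $E_+$, the functional $\varphi$ is strictly positive, and $\dual{\varphi}{u}=1$. Every bounded, positive, irreducible and mean ergodic semigroup with $P\neq0$ has this property \cite[Proposition~C-III-3.5]{Nagel}. For such semigroups the hypothesis at a single frequency only has to be checked on one ideal. On $L^p$, this may be the ideal of bounded functions supported in an arbitrarily small set of positive measure.

\begin{theorem}[Local Niiro--Sawashima theorem]
	\label{thm:local}
	Let $(e^{tA})_{t\ge0}$ be asymptotically positive and irreducible in the mean. Assume that there are a number $\beta\in\bbR$ and a non-zero ideal $J\subseteq E$ such that
	\[
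		y-Py\in\Ima(i\beta-A)\qquad\text{for all }y\in J .
	\]
	Then there is $\tau>0$ such that $e^{(t+\tau)A}-e^{tA}\to0$ strongly as $t\to\infty$. If $A'$ has no eigenvalue in $i\bbR\setminus\{0\}$, then $e^{tA}\to P$ strongly. If $E$ has order continuous norm, the semigroup is asymptotically periodic.
\end{theorem}

For $\beta=0$ and $J=E$ the hypothesis says that $0$ is a pole of the resolvent, as in the Niiro--Sawashima theorem. For smaller ideals it leaves room for $i\bbR\subseteq\sigma(A)$; see Example~\ref{ex:renewal}. The theorem follows from the next estimate, which says that the whole asymptotic spectrum is visible from every order interval.

\begin{theorem}
	\label{thm:lower}
	Let $(e^{tA})_{t\ge0}$ be asymptotically positive and irreducible in the mean. Then $\Sigma$ equals $\{0\}$, $\gamma\bbZ$ for some $\gamma>0$, or $\bbR$. There is $c>0$ such that, for all $f\in E_+$ and all finite measures $\mu$ on $[0,\infty)$,
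	\begin{equation}
		\label{eq:lower}
		\sup_{\modulus{y}\le f}\ \inf_{t\ge0}\norm{e^{tA}T_\mu y}\ge c\dual{\varphi}{f}\sup_{\beta\in\Sigma}\modulus{\widehat\mu(\beta)} .
	\end{equation}
	If $E$ has order continuous norm, then even
	\begin{equation}
		\label{eq:lower-sharp}
		\sup_{\modulus{y}\le f}\ \inf_{t\ge0}\dual{\varphi}{\modulus{e^{tA}T_\mu y}}\ge\dual{\varphi}{f}\sup_{\beta\in\Sigma}\modulus{\widehat\mu(\beta)} .
	\end{equation}
\end{theorem}

Equality holds in~\eqref{eq:lower-sharp} for $\mu=\delta_0$. The proof needs two lemmas. The first turns $Z$ into a dense part of an $L^1$-space and shows that a trajectory can be observed on any order interval. The second constructs approximate eigenvectors with prescribed modulus.

Under the assumptions of Theorem~\ref{thm:lower}, we identify $\varphi$ with a constant trajectory and put
\[
	L(z):=\dual{\modulus{z}(0)}{u}\qquad(z\in Z).
\]
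Since $u$ is fixed, $L(z)=\dual{\modulus{z}(t)}{u}$ for all $t$. Since $u$ is quasi-interior, $L$ is a lattice norm on $Z$. It is continuous, shift invariant, and additive on the positive cone. By Kakutani's theorem the completion $Z_1$ of $(Z,L)$ is an $L^1$-space, and $U$ extends to a lattice group on it. By density, $\Sigma(Z_1)=\Sigma$.

\begin{lemma}
	\label{lem:observe}
	Under the assumptions of Theorem~\ref{thm:lower} the following hold.
	\begin{enumerate}[\upshape(a)]
		\item $\sup_{t\in\bbR}\dual{\modulus{z(t)}}{f}\ge L(z)\dual{\varphi}{f}$ for all $z\in Z$ and $f\in E_+$.
		\item The fixed space of $U$ in $Z_1$ is $\bbC\varphi$.
		\item If $E$ has order continuous norm, the band generated by $\varphi$ in $Z_1$ is $Z_1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	By~\eqref{eq:modulus}, $L(z)=\lim_{r\to\calU}\dual{\modulus{z(-r)}}{u}$, and $\dual{\modulus{z(t)}}{u}\le L(z)$ for all $t$. The modulus in $Z$ is determined by the order, so it does not depend on the choice of $\calU$. Hence
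	\begin{equation}
		\label{eq:L}
		L(z)=\lim_{t\to-\infty}\dual{\modulus{z(t)}}{u}=\sup_{t\in\bbR}\dual{\modulus{z(t)}}{u}.
	\end{equation}
	We also use the formula $\dual{\modulus{\psi}}{f}=\sup_{\modulus{y}\le f}\modulus{\dual{\psi}{y}}$ for $\psi\in E'$ and $f\in E_+$.

	(a) The functionals $\modulus{z}(t)-\modulus{z(t)}$ are positive and uniformly bounded, and their values at $u$ tend to $0$ as $t\to-\infty$. As $u$ is quasi-interior, they tend to $0$ weak$^*$. On the other hand,
	\[
		\frac1r\int_t^{t+r}\dual{\modulus{z}(s)}{f}\dx s=\dual{\modulus{z}(t)}{C_rf}\to L(z)\dual{\varphi}{f}\qquad(r\to\infty),
	\]
	uniformly in $t$. Therefore
	\[
		\limsup_{t\to-\infty}\dual{\modulus{z(t)}}{f}=\limsup_{t\to-\infty}\dual{\modulus{z}(t)}{f}\ge L(z)\dual{\varphi}{f}.
	\]

	(b) For $\modulus{y}\le u$ the functional $\ell_y(z):=\dual{z(0)}{y}$ extends contractively to $Z_1$. By~\eqref{eq:L} and density,
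	\[
		L(v)=\sup\{\modulus{\ell_y(U(t)v)}:t\in\bbR,\ \modulus{y}\le u\}\qquad(v\in Z_1).
	\]
	We have $\frac1r\int_0^r\ell_y(U(s)v)\dx s\to\ell_u(v)\dual{\varphi}{y}$ for $v\in Z$ by mean ergodicity, and hence for all $v\in Z_1$. If $v$ is fixed, it follows that every $\ell_y$ annihilates the fixed vector $v-\ell_u(v)\varphi$. So this vector is $0$.

	(c) For each $\varepsilon>0$ there is $\delta>0$ such that $0\le y\le u$ and $\dual{\varphi}{y}<\delta$ imply $\norm{y}<\varepsilon$. Otherwise we find $y_k\in[0,u]$ with $\dual{\varphi}{y_k}\le2^{-k}$ and $\norm{y_k}\ge\varepsilon$. The vectors $x_n:=\sup_{k\ge n}y_k$ then satisfy $\dual{\varphi}{x_n}\le2^{1-n}$. So they decrease to $0$, which contradicts order continuity.

	For $0\le z\in Z$, formula~\eqref{eq:modulus} now gives
	\[
		L\big((z-n\varphi)^+\big)\le\sup_{t\in\bbR}\dual{(z(t)-n\varphi)^+}{u}\le\sup_{0\le y\le u}\big(\norm{z}_\infty\norm{y}-n\dual{\varphi}{y}\big)\to0
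	\]
	as $n\to\infty$. Thus the closed ideal generated by $\varphi$ contains $Z$.
\end{proof}

The next lemma takes the place of Rokhlin's lemma for non-singular flows. We use random phases instead of towers, so that no point realization of the group is needed. We write $\sgn b:=b/\modulus{b}$ for $b\in\bbC\setminus\{0\}$, and $\sgn0:=0$.

\begin{lemma}
	\label{lem:rokhlin}
	Let $U$ be a lattice group on a space $L^1(\Omega)$. For a bounded open interval $I\neq\emptyset$, let $\calB_I$ be the band generated by the vectors with spectrum in $I$. Let $v_0\ge0$ belong to every $\calB_I$. Then, for each $\beta\in\bbR$, each finite measure $\mu$ on $\bbR$ and each $\varepsilon>0$, there are $r>0$ and $v\in L^1(\Omega)$ such that
	\[
		\modulus{v}=\frac1r\int_0^rU(s)v_0\dx s\qquad\text{and}\qquad\norm{U_\mu v-\widehat\mu(\beta)v}_1<\varepsilon .
	\]
\end{lemma}

\begin{proof}
	In this proof $C$ denotes absolute constants. Fix $r>0$, and put $\rho:=\frac1r\int_0^rU(s)v_0\dx s$ and $I:=(\beta-\frac1r,\beta+\frac1r)$. The band $\calB_I$ is invariant, so it contains $\rho$. Hence there are vectors $z_n$, $n\in\bbN$, with $\spc(z_n)\subseteq I$ and $\norm{z_n}_1\le2^{-n}$, such that $\rho$ vanishes almost everywhere on their common zero set. For $n\in\bbN$ and $j\in\bbZ$ set
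	\[
		F_{n,j}:=(1+\modulus{j})^{-2}\,U(jr)z_n,\qquad V:=\Big(\sum_{n,j}\modulus{F_{n,j}}^2\Big)^{1/2}.
	\]
	Then $\sum_{n,j}\norm{F_{n,j}}_1<\infty$. Almost everywhere, $V$ is finite, and $V>0$ where $\rho>0$.

	\emph{Step 1: a pointwise estimate.} Let $\modulus{s}\le r$ and $D_{n,j}:=(U(s)-e^{i\beta s})F_{n,j}$. We claim that
	\begin{equation}
		\label{eq:pointwise}
		\Big(\sum_{n,j}\modulus{D_{n,j}}^2\Big)^{1/2}\le C\,\frac{\modulus{s}}{r}\,V\qquad\text{almost everywhere.}
	\end{equation}
	Fix $\chi\in C_c^\infty(-\pi,\pi)$ with $\chi=1$ on $[-1,1]$. The function $\xi\mapsto(e^{i\xi s/r}-1)\chi(\xi)$ and its first four derivatives are bounded by $C\modulus{s}/r$. We expand it in a Fourier series on $[-\pi,\pi]$ and substitute $\xi=r(\gamma-\beta)$. This gives
	\[
		e^{i\gamma s}-e^{i\beta s}=\sum_{k\in\bbZ}b_ke^{i\gamma kr}\quad(\gamma\in I),
		\qquad\modulus{b_k}\le C\,\frac{\modulus{s}}{r}\,(1+\modulus{k})^{-4}.
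	\]
	By Proposition~\ref{prop:arveson}(b), $(U(s)-e^{i\beta s})z_n=\sum_kb_kU(kr)z_n$. Since $1+\modulus{j+k}\le(1+\modulus{j})(1+\modulus{k})$, we obtain
	\[
		\modulus{D_{n,j}}\le\sum_k\modulus{b_k}(1+\modulus{k})^2\modulus{F_{n,j+k}} .
	\]
	Minkowski's inequality now yields~\eqref{eq:pointwise}.

	\emph{Step 2: a random phase.} Let $g_{n,j}$ be independent standard complex Gaussian variables, and set
	\[
		G:=\sum_{n,j}g_{n,j}F_{n,j},\qquad v:=\rho\,\sgn G .
	\]
	Almost surely the series converges absolutely in $L^1(\Omega)$. At almost every point where $\rho>0$, the value of $G$ is a complex Gaussian variable of variance $V^2>0$. By Fubini's theorem, $\modulus{v}=\rho$ almost surely.

	The vector $v$ is the $L^1$-limit of $m\rho G/(\rho+m\modulus{G})$ as $m\to\infty$. Lattice isomorphisms commute with continuous positively homogeneous functions, so $U(s)v=(U(s)\rho)\sgn(U(s)G)$. For $a,b\in\bbC$ with $b\neq0$ we have
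	\[
		\modulus{\sgn a-\sgn b}\le2\min\Big\{1,\frac{\modulus{a-b}}{\modulus{b}}\Big\}\le2\Big(\frac{\modulus{a-b}}{\modulus{b}}\Big)^{1/2}.
	\]
	With $H:=U(s)G-e^{i\beta s}G=\sum g_{n,j}D_{n,j}$ it follows that
	\[
		\modulus{U(s)v-e^{i\beta s}v}\le\modulus{U(s)\rho-\rho}+2\rho\,\modulus{H}^{1/2}\modulus{G}^{-1/2},
	\]
	where the last term is read as $0$ on $\{\rho=0\}$.

	The first term has norm at most $2\norm{v_0}_1\modulus{s}/r$. On $\{\rho>0\}$ we have $\mathbb E\modulus{G}^{-1}=\sqrt\pi/V$, and $\mathbb E\modulus{H}\le CV\modulus{s}/r$ by~\eqref{eq:pointwise}. So the Cauchy--Schwarz inequality gives
	\[
		\mathbb E\norm{U(s)v-e^{i\beta s}v}_1\le C\norm{v_0}_1\min\{1,(\modulus{s}/r)^{1/2}\}
	\]
	for $\modulus{s}\le r$. For $\modulus{s}>r$ this estimate is trivial. Integrating it with respect to $\modulus{\mu}$, we see that $\mathbb E\norm{U_\mu v-\widehat\mu(\beta)v}_1<\varepsilon$ if $r$ is large. Some realization of $v$ then has both required properties.
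\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
	We have $\ker A'=\bbC\varphi$, so the assertion on $\Sigma$ follows from Lemma~\ref{lem:structure}(b).

	For $z\in Z$, $s\in\bbR$ and $t\ge0$ we have $\dual{(U_\mu z)(s)}{y}=\dual{z(s-t)}{e^{tA}T_\mu y}$. Lemma~\ref{lem:observe}(a), applied to $U_\mu z$, thus gives
	\begin{equation}
		\label{eq:test}
		\dual{\varphi}{f}L(U_\mu z)\le\norm{z}_\infty\sup_{\modulus{y}\le f}\ \inf_{t\ge0}\norm{e^{tA}T_\mu y}.
	\end{equation}
	If $\modulus{z}\le\varphi$, the same argument bounds $\dual{\varphi}{f}L(U_\mu z)$ by the left-hand side of~\eqref{eq:lower-sharp}. It remains to choose $z$ for a given $\beta\in\Sigma$.

	If $\Sigma\neq\bbR$, we take an eigenvector $z$ with frequency $\beta$. Its modulus is fixed, so we may assume $\modulus{z}=\varphi$. Then $L(U_\mu z)=\modulus{\widehat\mu(\beta)}$, and both estimates follow.

	Now let $\Sigma=\bbR$. Define the bands $\calB_I\subseteq Z_1$ as in Lemma~\ref{lem:rokhlin}, and let $\calB_\varphi$ be the band generated by $\varphi$. The disjoint complement $\calB_I^\perp$ is invariant. If $\widehat k\in C_c^\infty(I)$, then $U_k$ maps it into $\calB_I\cap\calB_I^\perp=\{0\}$. So $\Sigma(\calB_I^\perp)$ misses $I$. By Lemmas~\ref{lem:structure}(a) and~\ref{lem:observe}(b), $\calB_I^\perp$ is either $\{0\}$ or $\calB_\varphi$. There are two cases.
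	\begin{enumerate}[(i)]
		\item If $\calB_I^\perp=\{0\}$ for all $I$, put $z_0:=v_0:=\varphi$.
		\item Otherwise $\Sigma(\calB_\varphi)\neq\bbR$, and so $\calB_\varphi\neq Z_1$. By density, there is $0\le z_0\in Z$ whose component $v_0$ in $\calB_\varphi^\perp$ is non-zero.
	\end{enumerate}
	In both cases $0\le v_0\le z_0$ and $v_0\ne0$, and $v_0$ belongs to every $\calB_I$. Given $\varepsilon>0$, Lemma~\ref{lem:rokhlin} yields $r>0$ and $v\in Z_1$ with
	\[
		\modulus{v}\le w:=\frac1r\int_0^rU(s)z_0\dx s\in Z,\qquad L(U_\mu v)>L(v_0)\modulus{\widehat\mu(\beta)}-\varepsilon .
	\]
	Choose $v_m\in Z$ with $v_m\to v$ in $Z_1$. The truncations $(\modulus{v_m}\wedge w)\sgn v_m$ are continuous positively homogeneous functions of $(v_m,w)$, so they belong to $Z$. They also converge to $v$, since the radial projection onto a disc is $1$-Lipschitz. So there is $z\in Z$ with
	\[
		\modulus{z}\le w\qquad\text{and}\qquad L(U_\mu z)>L(v_0)\modulus{\widehat\mu(\beta)}-\varepsilon .
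	\]
	As $\norm{z}_\infty\le\norm{z_0}_\infty$, estimate~\eqref{eq:test} gives~\eqref{eq:lower} with $c=L(v_0)/\norm{z_0}_\infty$. If the norm of $E$ is order continuous, Lemma~\ref{lem:observe}(c) excludes case~(ii). Then $w=\varphi$ and $L(v_0)=1$, which gives~\eqref{eq:lower-sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
	Choose a non-zero $f\ge0$ in $J$. Let $\mu_n$ be the measure with density $\frac1ne^{-i(\beta+2\pi/n)s}$ on $[0,n]$, so that $\widehat{\mu_n}(\beta+2\pi/n)=1$. For $v$ in the domain of $A$, integration by parts gives
	\[
		n\norm{T_{\mu_n}(i\beta-A)v}=\norm{\int_0^ne^{-2\pi is/n}\,\frac{\mathrm d}{\mathrm ds}\big(e^{-i\beta s}e^{sA}v\big)\dx s}\le(2+2\pi)M\norm{v}.
	\]
	The sequence $(nT_{\mu_n}u)$ is bounded too: it vanishes if $\beta=0$, and otherwise $u\in\Ima(i\beta-A)$. So $(nT_{\mu_n}y)$ is bounded for each $y$ in the principal ideal $E_f\subseteq J$. This ideal is a Banach space under its gauge norm. The uniform boundedness principle therefore yields $\sup_{\modulus{y}\le f}\norm{T_{\mu_n}y}\to0$.

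	Since $\dual{\varphi}{f}>0$, estimate~\eqref{eq:lower} shows that $\Sigma\neq\bbR$. By Lemma~\ref{lem:structure}(b), $U(\tau)=I$ for some $\tau>0$. Hence $\dual{z(0)}{e^{\tau A}g-g}=0$ for all $z\in Z$ and $g\in E$, and Proposition~\ref{prop:lattice}(b) gives the first assertion. The other two follow from Theorem~\ref{thm:one-frequency} with $d=1$.
\end{proof}

The sharp estimate also gives a characterization by a strict inequality at one point of the right half-plane.

\begin{corollary}
	Let $E$ have order continuous norm, and let $(e^{tA})_{t\ge0}$ be asymptotically positive and irreducible in the mean. It is asymptotically periodic if and only if there are $f\in E_+$ and $\lambda\in\bbC$ with $\re\lambda>0$ such that
	\[
		\sup_{\modulus{y}\le f}\ \inf_{t\ge0}\dual{\varphi}{\modulus{e^{tA}\Res(\lambda,A)y}}<\frac{\dual{\varphi}{f}}{\re\lambda}.
	\]
\end{corollary}

\begin{proof}
	If the inequality holds, then~\eqref{eq:lower-sharp} for $\mu=e^{-\lambda s}\dx s$ shows that $\Sigma\neq\bbR$, and Theorem~\ref{thm:one-frequency}(c) applies. Conversely, take $f=u$ and let $\lambda$ tend to an imaginary point in the resolvent set of the generator of the periodic part. The left-hand side stays bounded, while the right-hand side tends to $\infty$.
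\end{proof}

\begin{remark}
	Estimate~\eqref{eq:lower-sharp} contains the irreducible case of the known convergence theorem for semigroups with a kernel part \cite{PR,GG}. Let the semigroup be positive and let $0\le K\le e^{t_0A}$, where $K\neq0$ maps order intervals to relatively compact sets. Let $\mu$ have density $e^{-i\beta s}$ on $[t_0,t_0+1]$, and take $f=u$. By the Riemann--Lebesgue lemma, the left-hand side of~\eqref{eq:lower-sharp} is at most $1-\dual{\varphi}{Ku}+o(1)$ as $\modulus{\beta}\to\infty$. So $\Sigma$ is bounded, and hence $\Sigma=\{0\}$.
\end{remark}

In the following illustration of Theorem~\ref{thm:local}, no kernel part and no compactness are assumed.

\begin{example}
	\label{ex:renewal}
	Let $X$ be a probability space, and let $S$ be a positive operator on $L^1(X)$ that preserves integrals and fixes $\one$. Assume that $I-S$ is invertible on the space $L^2_0(X)$ of $L^2$-functions with mean $0$. Let $r\in L^2(X)$ satisfy $r\ge1$, and put $Y:=\{(x,a):0\le a<r(x)\}$. The Markov renewal equation
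	\[
		\partial_tv=-\partial_av,\qquad v(\,\cdot\,,0)=S\big[v(\,\cdot\,,r(\cdot))\big],
	\]
	solved along characteristics, defines a stochastic semigroup on $L^1(Y)$. It fixes $\one$ and is therefore mean ergodic. The fixed vectors of $S$ are constant, so the semigroup is irreducible in the mean.

	Let $y\in L^\infty(Y)$ have integral $0$. Then $g:=\int_0^{r(\cdot)}y(\,\cdot\,,a)\dx a$ belongs to $L^2_0(X)$, so $(I-S)h=Sg$ for some $h\in L^2_0(X)$. The function $v(x,a):=h(x)+\int_0^ay(x,b)\dx b$ belongs to $L^1(Y)$, satisfies the boundary condition, and solves $-Av=y$. Theorem~\ref{thm:local} with $\beta=0$ and $J=L^\infty(Y)$ shows that the semigroup is asymptotically periodic. If $r$ is not essentially bounded, then $i\bbR\subseteq\sigma(A)$, because slowly cut off exponentials on long fibres are approximate eigenvectors.
\end{example}

\section{Convergence without a boundedness assumption}
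\label{sec:pole}

For uniformly eventually positive semigroups, norm continuity at infinity and a first order pole of finite rank at $s(A)$ imply operator norm convergence after rescaling \cite[Theorem~5.2]{AG}. Example~\ref{ex:noncyclic} shows that this fails in the individual case. Strong convergence survives, and it needs no rank condition.

\begin{theorem}
	Let $(e^{tA})_{t\ge0}$ be individually eventually positive and norm continuous at infinity. If $s(A)$ is a first order pole of the resolvent, then $e^{t(A-s(A))}$ converges strongly to the associated spectral projection $P$.
\end{theorem}

\begin{proof}
	We may assume that $s(A)=0$; then the growth bound is $0$ too. We have $E=\ker A\oplus\Ima A$, so by Corollary~\ref{cor:question} it suffices to prove that the semigroup is bounded.

	Choose $\delta>0$ such that $\Res(\lambda,A)-P/\lambda$ is bounded on $(0,\delta]+i[-\delta,\delta]$, and choose $\kappa$ as in~\eqref{eq:kappa}. Formula~\eqref{eq:ingham} remains valid for $\alpha>0$. We subtract from it the same formula for the constant function $Pf$ and obtain
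	\[
		\sup_{t\ge0,\ 0<\alpha\le\delta}\norm{\int_0^\infty\kappa(s-t)e^{-\alpha s}e^{sA}f\dx s}<\infty\qquad(f\in E).
	\]
	Let $f\ge0$ and $e^{sA}f\ge0$ for $s\ge t_f$. The supremum stays finite if we integrate only over $[t_f,\infty)$. For $t\ge t_f$ and $0<h\le1$, that integral dominates $\frac c2\int_t^{t+h}e^{-\alpha s}e^{sA}f\dx s\ge0$. Letting $\alpha\downarrow0$, we see that $t\mapsto e^{tA}C_hf$ is bounded. By the uniform boundedness principle, $M_h:=\sup_{t\ge0}\norm{e^{tA}C_h}<\infty$.

	Norm continuity at infinity gives $t_0>0$ and $h\in(0,1]$ with $\norm{e^{t_0A}(I-C_h)}\le\frac12$. Hence $\norm{e^{(t+t_0)A}}\le\frac12\norm{e^{tA}}+M_h$ for all $t\ge0$, and the semigroup is bounded.
\end{proof}

\appendix

\section{Spectra of isometric groups}

Let $(U(s))_{s\in\bbR}$ be a $C_0$-group of isometries on a complex Banach space $W$. For a finite measure $\mu$ on $\bbR$ put $U_\mu w:=\int U(s)w\dx\mu(s)$. The \emph{spectrum of a vector} $w$ and the \emph{spectrum of the group} are the closed sets
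\begin{align*}
	\spc(w)&:=\{\beta\in\bbR:\widehat k(\beta)=0\text{ for all }k\in L^1(\bbR)\text{ with }U_kw=0\},\\
	\Sigma(W)&:=\{\beta\in\bbR:\widehat k(\beta)=0\text{ for all }k\in L^1(\bbR)\text{ with }U_k=0\}.
\end{align*}
A vector $w\neq0$ is an \emph{eigenvector with frequency} $\beta$ if $U(s)w=e^{i\beta s}w$ for all $s$. The following facts are classical; see \cite{Arveson} and \cite[Chapter~8]{Davies}.

\begin{proposition}
	\label{prop:arveson}
	Let $w\in W$.
	\begin{enumerate}[\upshape(a)]
		\item We have $\spc(w)\subseteq\Sigma(W)$, and $\spc(U_kw)\subseteq\spc(w)\cap\supp\widehat k$ for $k\in L^1(\bbR)$. The vectors with compact spectrum are dense in $W$.
		\item If $\widehat\mu$ vanishes on a neighbourhood of $\spc(w)$, then $U_\mu w=0$. In particular, if $\spc(w)$ is compact, then $w=U_kw$ for a Schwartz function $k$.
		\item If $\spc(w)\subseteq\{\beta\}$, then $U(s)w=e^{i\beta s}w$ for all $s$. Every isolated point of $\Sigma(W)$ is the frequency of an eigenvector.
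		\item A number $\beta$ belongs to $\Sigma(W)$ if and only if there are unit vectors $w_m$ such that $U(s)w_m-e^{i\beta s}w_m\to0$ for every $s$.
	\end{enumerate}
\end{proposition}

Continuous positively homogeneous functions can be applied to finitely many vectors of a Banach lattice. This calculus preserves pointwise inequalities and commutes with lattice homomorphisms \cite[Section~1.d]{LT}. It gives a short proof of the case of Derndinger's cyclicity theorem \cite{Derndinger}, \cite[Theorem~C-III-4.2]{Nagel} that we need.

\begin{proposition}
	\label{prop:derndinger}
	If $U$ is a lattice group on $W$ and $\beta\in\Sigma(W)$, then $\beta\bbZ\subseteq\Sigma(W)$.
\end{proposition}

\begin{proof}
	Let $n\in\bbZ$. Put $h(b):=\modulus{b}(b/\modulus{b})^n$ for $b\in\bbC\setminus\{0\}$, and $h(0):=0$. This function is positively homogeneous and Lipschitz. It satisfies $\modulus{h(b)}=\modulus{b}$ and $h(e^{i\theta}b)=e^{in\theta}h(b)$. So, if $(w_m)$ is as in Proposition~\ref{prop:arveson}(d) for $\beta$, then $(h(w_m))$ is such a sequence for $n\beta$.
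\end{proof}

\end{document}
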